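\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\vr}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Positive solutions of a Choquard equation with potential vanishing at infinity: optimal exponents and potentials without a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$-\Delta u+V(x)u=\Big(\frac1{|x|^\mu}\ast F(u)\Big)f(u)\quad\mbox{in }\R^N,\ N\ge3,$$
with a continuous potential $V\ge0$. Alves, Figueiredo and Yang found a positive solution when $V$ is large on some sphere and decays no faster than a given power beyond it. We prove that it suffices for $V$ to be large on one annulus, whatever it does at infinity. This holds for every $0<\mu<N$, with optimal thresholds for the growth of $f$ at zero and at infinity. We then remove the largeness condition for a class of decaying potentials that contains all compactly supported ones. The second proof does not need uniqueness for the limit equation.
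\end{abstract}

\section{Introduction and main results}

This paper deals with the nonlinear Choquard equation
$$
-\Delta u+V(x)u=\Big(\frac1{|x|^\mu}\ast F(u)\Big)f(u)\ \ \mbox{in }\R^N,\qquad u\in D^{1,2}(\R^N),\qquad u>0,\eqno{(SNE)}
$$
where $N\ge3$, $0<\mu<N$, $V$ is continuous and nonnegative, and $F(s)=\int_0^sf$.

Its solutions give standing waves of a Schr\"odinger equation with an attractive long range self-interaction. The case $N=3$, $\mu=1$, $F(s)=s^2$ appears in Pekar's model of the polaron and in Choquard's model of a plasma. For constant potentials we refer to \cite{L,MS2} and to the survey \cite{MS4}.

When $V$ vanishes at infinity, the behavior of $f$ near zero becomes decisive. Moroz and Van Schaftingen \cite{MS1} found the powers for which supersolutions exist in exterior domains. In \cite{MS3} they constructed semiclassical solutions for powers $F(s)=s^q$ with $q\ge2$, allowing any decay of $V$; see also \cite{DPY}. Semiclassical solutions with $q<2$ were obtained by Cingolani and Tanaka \cite{CT} when $\inf V>0$. For $V\equiv0$ see \cite{AY}. Potentials vanishing at infinity were studied without a small parameter by Alves, Figueiredo and Yang \cite{AFY}, following \cite{AS}. To state their result and ours, put
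$$2^*=\frac{2N}{N-2},\qquad \gamma=\frac{2N-\mu}{N-2},\qquad m=\max_{|x|\le1}V(x).$$
The nonlinearity $f$ is continuous, vanishes on $(-\infty,0]$, and satisfies
$$\limsup_{s\to0^+}\frac{f(s)}{s^{q-1}}<\infty\quad\mbox{for some }q>1,\eqno{(f_1)}$$
$$\limsup_{s\to\infty}\frac{f(s)}{s^{p-1}}<\infty\quad\mbox{for some }p\in(1,\gamma),\eqno{(f_2)}$$
$$0<\theta F(s)\le2f(s)s\quad\mbox{for all }s>0\mbox{ and some }\theta>2.\eqno{(f_3)}$$
Theorem 1.1 of \cite{AFY} gives a positive solution if $\mu<\frac{N+2}2$, $p<\frac{2(N-\mu)}{N-2}$, $q\ge2^*$ and, for some $R>1$,
\begin{equation}\label{old}
V(x)\ge\mathcal V_0\,(R/|x|)^{(q-2)(N-2)}\quad\mbox{for all }|x|\ge R,
\end{equation}
where $\mathcal V_0$ is a large constant depending on $m$. Condition \eqref{old} asks both for a high barrier near $|x|=R$ and for a lower bound at infinity. Our first theorem removes the lower bound and widens the three ranges of exponents. Let
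$$
q_0=\max\Big\{\frac{3N-2-\mu}{2(N-2)},\,q_1\Big\},\qquad
q_1=\begin{cases}\frac{2N-2-\mu}{N-2}&\mbox{if }\mu\le2,\\[1mm] \frac{2N}{N+\mu-2}&\mbox{if }\mu>2.\end{cases}
$$
One checks that $1<q_0<\gamma<2^*$.

\begin{thm}\label{A}
Let $0<\mu<N$ and assume $(f_1)$--$(f_3)$ with $q>q_0$.
\begin{itemize}
\item[(i)] For each $R>1$ there is $\Lambda=\Lambda(N,\mu,f,m,R)\ge2$ such that $(SNE)$ has a positive solution whenever $V\ge\Lambda$ on $\{R\le|x|\le\Lambda R\}$.
\item[(ii)] If also $q>2$, there is $\Lambda=\Lambda(N,\mu,f,m)$ such that $(SNE)$ has a positive solution whenever $V\ge\Lambda$ on $\{R\le|x|\le2R\}$ for some $R>1$.
\end{itemize}
\end{thm}

Part (ii) contains \cite[Theorem 1.1]{AFY}, with $\mathcal V_0=2^{(q-2)(N-2)}\Lambda$.

\medskip
\noindent{\bf Example 1:} Theorem \ref{A} allows compactly supported potentials and all pure powers $f(s)=s^{q-1}$ with $q_0<q<\gamma$. For $N=5$ and $\mu=\frac92$ this is the range $\frac{17}{12}<q<\frac{11}6$, in which $f$ is sublinear.
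\medskip

Our second theorem removes the barrier. We assume instead that
$$V(x)=V_1(|x|)+O(|x|^{-a'})\quad\mbox{as }|x|\to\infty,\eqno{(V)}$$
where $a'>2N-3$, the function $V_1:[1,\infty)\to[0,\infty)$ is continuous, and $r^aV_1(r)$ is nonincreasing for some
$$a>\max\{2,\min\{\mu,N-2\}\}.$$
The choice $V_1\equiv0$ is allowed. On bounded sets, $(V)$ imposes no condition of size, shape or symmetry.

\begin{thm}\label{B}
Let $0<\mu<N$ and assume $(f_1)$--$(f_3)$ with $q>\gamma$. If $V\ge0$ satisfies $(V)$, then $(SNE)$ has a positive solution.
\end{thm}

\noindent{\bf Example 2:} Let $f(s)=\min\{s^{p-1},s^{q-1}\}$ with $1<p<\gamma<q$. Then $(SNE)$ has a positive solution for every compactly supported $V\ge0$. The same is true if $V$ equals a multiple of $|x|^{-a}$ outside a ball, with $a$ as above. When $\mu<4$ or $N\le5$, this covers Example 1 of \cite{AFY} with an arbitrary constant in place of $\mathcal V_0$.
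\medskip

The closest results to Theorem \ref{B} are those of Bahri and Li \cite{BL}, \'Ev\'equoz and Weth \cite{EW}, and Clapp and Maia \cite{CM}. The last paper treats the local equation with zero mass and $V=O(|x|^{-a})$, $a>\max\{2,N-2\}$. For Choquard equations in which $V$ has a positive limit, see \cite{MPS}. We borrow the two-bump family of \cite{BL} and the idea of a barycenter from \cite{BC}. The papers \cite{BL,EW,CM} obtain compactness from the uniqueness of the positive solution of the limit equation, which is not available under $(f_1)$--$(f_3)$. We use instead a penalization that pushes bumps outwards, and we show that a distant bump cannot be in equilibrium. Translations are also used to avoid uniqueness, in a semiclassical setting, by Byeon and Tanaka \cite{BT}.

The next result shows the limits of both theorems.

\begin{Prop}\label{C}
Problem $(SNE)$ has no positive solution in the following cases.
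\begin{itemize}
\item[(a)] $f(s)=s^{q-1}$ with $1<q<q_0$, and $V$ has compact support. The same holds for $q=q_0$, except possibly when $\mu=2$ and $N\ge5$.
\item[(b)] $f(s)=s^{p-1}$ with $p\ge\gamma$, and $V\not\equiv0$ is $C^1$, constant outside a ball, and satisfies $x\cdot\nabla V\ge0$.
\item[(c)] $f(s)=s^{q-1}$ with $1<q<\gamma$, and $V\equiv0$.
\item[(d)] $(f_1)$--$(f_3)$ hold with $q>\gamma$, and $V(x)=\frac\pi2+\arctan x_1$.
\end{itemize}
\end{Prop}

The potentials in (a) and (b) may have $m=0$ and arbitrarily high and wide barriers. Hence the thresholds $q_0$ and $\gamma$ in Theorem \ref{A} are optimal. By (c), so is the threshold for $q$ in Theorem \ref{B}. Part (b) with $V\equiv1$ is known \cite{MS4}; it shows that the hypothesis of \cite[Theorem 1.2]{AFY}, on the critical power, is not sufficient as stated.

By (d), some assumption on $V$ is needed. The natural remaining question is whether, for $q>\gamma$, the assumption $V(x)\to0$ is enough. We neither prove nor disprove this.

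Section 2 solves a penalized problem, and Section 3 deduces Theorem \ref{A}. Sections 4 and 5 prove Theorem \ref{B} and Proposition \ref{C}.

\medskip
{\bf Notations}

\noindent$\bullet$ $C$, $C_i$ and $c$ are positive constants, $|u|_s$ is the $L^s$ norm, $u_\pm=\max\{\pm u,0\}$, $B_r=B_r(0)$ and $\jb x=1+|x|$.

\noindent$\bullet$ $E$ is the space of $u\in D^{1,2}(\R^N)$ with $\|u\|^2:=\int(|\nabla u|^2+Vu^2)<\infty$.

\noindent$\bullet$ $\cd(g,h)=\iint g(x)h(y)|x-y|^{-\mu}$ and $t=\frac{2N}{2N-\mu}$, so that $\gamma t=2^*$.

\noindent$\bullet$ A positive solution of $(SNE)$ is a bounded positive $u\in E$ with $\cd(F(u),F(u))<\infty$ that solves the equation in distributions.

\noindent$\bullet$ $\Gamma$ is the fundamental solution of $-\Delta$. If $-\Delta u\le h$ and $h\ge0$, then
\begin{equation}\label{mean}
u(x)\le\frac1{|B_r|}\int_{B_r(x)}u+\int_{B_r(x)}\Gamma(x-z)h(z)\,dz.
\end{equation}

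\noindent$\bullet$ For $0<\alpha<N$ and $N-\alpha<\beta\ne N$ we have the elementary estimate
\begin{equation}\label{conv}
|x|^{-\alpha}\ast\jb x^{-\beta}\le C\jb x^{-\min\{\alpha,\alpha+\beta-N\}}.
\end{equation}

\section{The penalized problem}

We follow the penalization method of del Pino and Felmer \cite{DF}. As in \cite{MS3}, the truncation is adapted to a supersolution. We use the following classical fact.

\begin{Prop}[Hardy--Littlewood--Sobolev inequality, see \cite{LL}]
The form $\cd$ is continuous and positive definite on $L^t(\R^N)$.
\end{Prop}

In Sections 2 and 3 we assume $q>q_0$. Fix $\sigma$ with
\begin{equation}\label{sig}
\tfrac{N-2}2<\sigma<N-2,\qquad \mu+\sigma(q-2)>2,\qquad 2\sigma(q-1)>N+2-\mu.
\end{equation}
If $q\ge2$, any $\sigma$ slightly below $N-2$ works. If $q<2$, then $\mu>2$, and we take $\sigma$ slightly below $\min\{N-2,\frac{\mu-2}{2-q}\}$. Indeed, $q>q_1$ gives $\frac{\mu-2}{2-q}>\frac{N-2}2$, and it is equivalent to the last inequality in \eqref{sig} at $\sigma=\frac{\mu-2}{2-q}$.

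Let $R>1$, $0<\vr\le1$, $\Omega=\{|x|>3R/2\}$ and $\phi(x)=\vr|x|^{-\sigma}$. Fix a continuous $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Define
$$g(x,s)=\begin{cases}f(s)&\mbox{if }x\notin\Omega,\\ f(s)\zeta(s/\phi(x))&\mbox{if }x\in\Omega,\end{cases}\qquad G(x,s)=\int_0^sg(x,\tau)\,d\tau.$$
By $(f_1)$,
\begin{equation}\label{out}
0\le g(x,s)\le C\phi^{q-1},\qquad 0\le G(x,s)\le C\phi^q\qquad\mbox{for }x\in\Omega.
\end{equation}
The penalized problem and its functional are
$$-\Delta u+Vu=\big(|x|^{-\mu}\ast G(x,u)\big)g(x,u),\qquad u\in E,\eqno{(APE)}$$
$$\Phi(u)=\tfrac12\|u\|^2-\Psi(u),\qquad\Psi(u)=\tfrac12\cd(G(\cdot,u),G(\cdot,u)).$$
In Sections 2 and 3, constants depend only on $N,\mu,f,m$ and the fixed exponents. They do not depend on $R$, $\vr$ or $\Lambda$.

\begin{lem}\label{geom}
$\Phi$ is $C^1$, and $\Psi'$ maps weakly convergent sequences to strongly convergent ones. Moreover, $\Phi$ has the mountain pass geometry, and its mountain pass level is at most a constant $d$.
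\end{lem}

\begin{proof}
Let $r=\frac{2N}{N+2-\mu}$, so that $\frac1r+\frac1{2^*}=\frac1t$. By \eqref{sig}, the functions $\phi$, $\phi^{q-1}$ and $\phi^q$ are bounded in $L^{2^*}(\Omega)$, $L^r(\Omega)$ and $L^t(\Omega)$, respectively. Also $(p-1)r<2^*$ and $pt<2^*$. Use dominated convergence in $\Omega$ and Rellich's theorem outside $\Omega$. We see that $u_n\rightharpoonup u$ implies $g(\cdot,u_n)\to g(\cdot,u)$ in $L^r$ and $G(\cdot,u_n)\to G(\cdot,u)$ in $L^t$. In particular $u\mapsto G(\cdot,u)$ is $C^1$ from $E$ to $L^t$, and the first two claims follow.

The derivative of this map vanishes at $0$, so $\Psi(u)=o(\|u\|^2)$. Fix $0\le u_0\in C_0^\infty(B_1)$ with $\max u_0>1$. By $(f_3)$, $F(s)\ge cs^{\theta/2}$ for $s\ge1$. Hence $\Phi(su_0)\le Cs^2$ for $s\ge0$, and $\Phi(su_0)\le Cs^2-cs^\theta$ for $s\ge1$. This gives the geometry and the bound $d$.
\end{proof}

\begin{thm}\label{pen}
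Problem $(APE)$ has a nonnegative solution $u\ne0$ with $\|u\|^2+\Psi(u)\le C$.
\end{thm}

\begin{proof}
By $(f_3)$ and \eqref{out}, $\theta G(x,s)\le2g(x,s)s+C\phi^q1_\Omega$. The Cauchy--Schwarz inequality for $\cd$ gives $\Psi'(u)u\ge\theta\Psi(u)-C\Psi(u)^{1/2}$. Fixing $\theta'\in(2,\theta)$, we obtain
$$\Phi(u)-\tfrac1{\theta'}\Phi'(u)u\ge c\big(\|u\|^2+\Psi(u)\big)-C.$$
So Palais--Smale sequences are bounded, and by Lemma \ref{geom} they have convergent subsequences. The mountain pass theorem gives a critical point with $0<\Phi(u)\le d$, and the last inequality gives the bound. Testing with $u_-$ shows that $u\ge0$.
\end{proof}

We state the $L^\infty$ estimate in a form that will also serve in Section 4.

\begin{lem}\label{inf}
Let $u\in D^{1,2}(\R^N)$ and $G$ be nonnegative, and let $K=|x|^{-\mu}\ast G$. Suppose that
$$G\le M(1+u^p),\qquad-\Delta u\le MK(1+u^{p-1}),\qquad|\nabla u|_2^2+\cd(G,G)\le M.$$
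Then $|u|_\infty+|K|_\infty\le C(M)$, and for all $x$ and $r$
\begin{equation}\label{far}
\int_{B_r(x)}G\le C(M)r^{\mu/2},\qquad\int_{|z-x|\ge r}\frac{G(z)}{|x-z|^\mu}\,dz\le C(M)r^{-\mu/2}.
\end{equation}
\end{lem}

\begin{proof}
We have $(2r)^{-\mu}\big(\int_{B_r(x)}G\big)^2\le M$. This is the first bound in \eqref{far}, and the second follows by summing over dyadic annuli.

Write $[w]_s=\sup_x|w|_{L^s(B_1(x))}$. Suppose that $[u]_s\le C$ for some $s\ge2^*$, as is true for $s=2^*$, and put $k=(\frac ps-1+\frac\mu N)_+$. By \eqref{far} and Young's inequality, $[K]_r\le C$ whenever $\frac1r>k$. Since $k+\frac{p-1}s<1$, we may apply H\"older's inequality, then \eqref{mean} on unit balls, then Young's inequality again. This gives $[u]_{\tilde s}\le C$ whenever $1\le\tilde s\le\infty$ and
$$\frac1{\tilde s}>k+\frac{p-1}s-\frac2N.$$
The right side is at most $\frac1s-\delta_0$, where
$$\delta_0=\min\Big\{\frac{2(\gamma-p)}{2^*},\ \frac2N-\frac{(p-2)_+}{2^*}\Big\}>0.$$
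After finitely many steps we reach $\tilde s=\infty$. Then $K$ is bounded by \eqref{far}.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $u$ be given by Theorem \ref{pen}, and let $K=|x|^{-\mu}\ast G(x,u)$. By Lemma \ref{inf}, $u$ and $K$ are bounded by $C$. Hence $u\in C^1$, and $u>0$ by the strong maximum principle. It suffices to show that $u\le\phi$ in $\Omega$, because then $g(x,u)=f(u)$ and $G(x,u)=F(u)$.

By \eqref{sig} we can fix $\kappa$ with
$$0<\kappa<\min\{\mu,\mu+\sigma q-N\},\qquad\delta:=\kappa+\sigma(q-2)-2>0.$$
We claim that $K\le CR^\mu|x|^{-\kappa}$ in $\Omega$. For $|x|\le3R$ this follows from $K\le C$. For $|x|\ge3R$, the ball $B_{3R/2}$ contributes at most $CR^{\mu/2}|x|^{-\mu}$ by \eqref{far}, and $\Omega$ contributes at most $C|x|^{-\kappa}$ by \eqref{out} and \eqref{conv}. Thus, with $c_\sigma=\sigma(N-2-\sigma)>0$, we have in $\Omega$
$$(-\Delta+V)u\le C_1R^\mu\vr^{q-1}|x|^{-\sigma-2-\delta},\qquad(-\Delta+V)\phi=\vr(c_\sigma+|x|^2V)|x|^{-\sigma-2}.$$
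Consequently $u\le\phi$ in $\Omega$ provided that
\begin{gather}
C_1R^\mu\vr^{q-2}|x|^{-\delta}\le c_\sigma+|x|^2V(x)\quad\mbox{in }\Omega,\label{c1}\\
u\le\phi\quad\mbox{on }\partial\Omega.\label{c2}
\end{gather}
To see this, test with $(u-\phi)_+1_\Omega$. This function lies in $E$, since it is at most $u$ and $\nabla\phi\in L^2(\Omega)$.

Let $x_0\in\partial\Omega$. In both parts of the theorem $V\ge\Lambda$ on $B_{R/2}(x_0)$, so there
$$-\Delta u+\Lambda u\le C_2,\qquad\mbox{and also}\qquad-\Delta u+(\Lambda-C_2)u\le0\quad\mbox{if }q>2.$$
The function $\eta(x)=\sum_i\cosh(k(x-x_0)_i)$ satisfies $\Delta\eta=k^2\eta$, and $\eta\ge\frac12e^{kR/(2\sqrt N)}$ on $\partial B_{R/2}(x_0)$. Compare $u$ with multiples of $\eta$, taking $k^2=\Lambda$ or $k^2=\Lambda-C_2$. For $\Lambda\ge2C_2$ we get
\begin{equation}\label{bdry}
u(x_0)\le\frac{C_2}\Lambda+Ce^{-c\sqrt\Lambda R},\qquad\mbox{and}\qquad u(x_0)\le Ce^{-c\sqrt\Lambda R}\quad\mbox{if }q>2.
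\end{equation}

(i) Take $\vr=1$. Condition \eqref{c1} holds for $|x|\le\Lambda R$ if $\Lambda\ge C_1R^\mu$, and for $|x|\ge\Lambda R$ if $C_1R^\mu\Lambda^{-\delta}\le c_\sigma$. By \eqref{bdry}, condition \eqref{c2} also holds when $\Lambda$ is large in terms of $R$.

(ii) Take $\vr=\min\{1,(c_\sigma/(C_1R^\mu))^{1/(q-2)}\}$, so that \eqref{c1} holds. On $\partial\Omega$ we then have $\phi\ge cR^{-\sigma-\mu/(q-2)}$. By the second estimate in \eqref{bdry}, one large $\Lambda$ gives \eqref{c2} for all $R>1$. \qed

\section{Proof of Theorem \ref{B}}

In this section $q>\gamma$, $(V)$ holds, and constants may depend on $V$. Lowering $a$, we may assume that $a<N$. Set $V_1(r)=V_1(1)$ for $r<1$, and $V_2=V-V_1(|\cdot|)$. Since $a'>2N-3\ge N$, we have $V_2\in L^1$ and $V\le C\jb x^{-a}$. Hence $E=D^{1,2}(\R^N)$. Also
$$0\le f(s)\le C\min\{s_+^{p-1},s_+^{q-1}\}\le Cs_+^{\gamma-1}.$$
Write $K(u)=|x|^{-\mu}\ast F(u)$ and define the $C^1$ functionals
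$$A(u)=|\nabla u|_2^2,\quad D(u)=\cd(F(u),F(u)),\quad I_0=\tfrac12(A-D),\quad I(u)=I_0(u)+\tfrac12\int Vu^2.$$
By $(f_3)$, the quantity
$$J(u):=I(u)-\tfrac1\theta I'(u)u=\big(\tfrac12-\tfrac1\theta\big)\|u\|^2+\int K(u)\big(\tfrac1\theta f(u)u-\tfrac12F(u)\big)$$
is the integral of a nonnegative function.

We need two identities. If $\Delta u\in L^2$ and $|e|=1$, the curve $s\mapsto u(\cdot+se)$ is differentiable in $D^{1,2}$, and $I_0$ is constant on it. Therefore
\begin{equation}\label{trans}
I_0'(u)\,\partial_eu=0.
\end{equation}
Next, for any continuous $f\ge0$ and any $C^1$ potential that is constant outside a ball, positive solutions of $(SNE)$ satisfy the Poho\v zaev identity
\begin{equation}\label{poh}
(N-2)A(u)+\int(NV+x\cdot\nabla V)u^2=(2N-\mu)D(u).
\end{equation}
It is proved by testing with a cut-off of $x\cdot\nabla u$, as in \cite{MS2}. The passage to the limit uses only that the three terms are finite.

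\begin{lem}\label{decay}
For each $M$ there is $\delta_0>0$ with the following property. Suppose that $u\ge0$, $A(u)\le M$, $-\Delta u\le K(u)f(u)$, and $u\le\delta_0$ outside $B_{\rho_0}$. Then, with $C=C(M,\rho_0)$,
$$u\le C\jb x^{2-N},\qquad K(u)\le C\jb x^{-\mu},\qquad K(u)f(u)\le C\jb x^{-N-2}.$$
\end{lem}

\begin{proof}
Lemma \ref{inf} applies with $G=F(u)$, so $u\le C$. Suppose that $u\le\delta\le1$ outside $B_\rho$. Let $\ell=L\delta^{-2/(N-2)}$ and $|x|\ge\rho+2\ell$. By \eqref{far}, $K(u)\le C(\delta^q\ell^{N-\mu}+\ell^{-\mu/2})$ on $B_\ell(x)$. So \eqref{mean} gives
$$u(x)\le C\ell^{-\frac{N-2}2}+C\ell^2\delta^{q-1}(\delta^q\ell^{N-\mu}+\ell^{-\mu/2})\le CL^{-\frac{N-2}2}\delta+C_L\delta^{1+q-\gamma}.$$
Choose $L$ large and then $\delta_0$ small, so that this is at most $\delta/2$ for $\delta\le\delta_0$. Iterating with $\delta=2^{-j}\delta_0$ gives $u\le C\jb x^{-(N-2)/2}$.

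Since $q>\gamma$, both $\mu-2+\sigma(q-2)$ and $2\sigma(q-1)-(N+2-\mu)$ are positive on the interval $\frac{N-2}2\le\sigma\le N-2$; it suffices to check the endpoints. Suppose that $u\le C\jb x^{-\sigma}$ with $\sigma$ in this interval. Then \eqref{conv} gives $K(u)f(u)\le C\jb x^{-\sigma-2-2\delta_1}$, with $\delta_1>0$ independent of $\sigma$. As $u\le\Gamma\ast(K(u)f(u))$, we may replace $\sigma$ by $\min\{\sigma+\delta_1,N-2\}$. After finitely many steps $\sigma=N-2$. The other two bounds follow from $q(N-2)>2N-\mu$.
\end{proof}

The next lemma follows the method of Berestycki and Lions \cite{BeL}; compare \cite{AY}.

\begin{lem}\label{gs}
There is a radial nonincreasing $U$ with $c\jb x^{2-N}\le U\le C\jb x^{2-N}$ and $I_0'(U)=0$ such that $A_0:=A(U)=\gamma D(U)$ and
\begin{equation}\label{sharp}
\gamma D(u)\le A_0^{1-\gamma}A(u)^\gamma\quad\mbox{for all }u\in E.
\end{equation}
\end{lem}

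\begin{proof}
The quotient $D/A^\gamma$ is bounded and invariant under dilations. By the P\'olya--Szeg\H o and Riesz rearrangement inequalities, it has a maximizing sequence of radial nonincreasing functions with $A(u_n)=1$. These satisfy $u_n\le C|x|^{-(N-2)/2}$. Since $pt<2^*<qt$, dominated convergence shows that a subsequence of $F(u_n)$ converges in $L^t$. So the weak limit is a maximizer. Dilate it so that $A(U)=\gamma D(U)$. Then \eqref{sharp} holds, and the Euler--Lagrange equation is $I_0'(U)=0$. The upper bound on $U$ is Lemma \ref{decay}. The lower bound follows from $U=\Gamma\ast(K(U)f(U))$.
\end{proof}

Put $c_\infty=I_0(U)$. By \eqref{sharp},
\begin{equation}\label{low}
u\ne0,\ A(u)=\gamma D(u)\quad\Longrightarrow\quad A(u)\ge A_0,\quad I_0(u)=c_\infty A(u)/A_0\ge c_\infty.
\end{equation}
To measure how much of $u$ stays near the origin, let
$$W(x)=(1+|x|^2)^{-1/2},\qquad\psi(s)=\int_0^{|s|}\min\{r^{2^*-1},1\}\,dr,\qquad\omega(u)=\int W\psi(u).$$
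Then $\omega$ is $C^1$ on $E$, and $0\le\omega'(u)u\le2^*\omega(u)$. Both $\omega(u)$ and $\omega'(u)u$ are weakly sequentially continuous, because $W\to0$ at infinity. Finally, let
$$\beta(u)=\int\frac x{|x|}|\nabla u|^2,\qquad Z=\{u\ne0:\ A(u)=\gamma D(u),\ \beta(u)=0\}.$$

\begin{lem}\label{Z}
For each $b<2c_\infty$ there is $\omega_1>0$ such that $\omega\ge\omega_1$ on $Z\cap\{I\le b\}$.
\end{lem}

\begin{proof}
Suppose that $u_n\in Z$, $I(u_n)\le b$ and $\omega(u_n)\to0$. By \eqref{low} we may assume that $A(u_n)\to\bar A\in[A_0,2A_0)$. Also $u_n\rightharpoonup0$.

Let $v=(u_n-\delta)_+$. Treating $s\le\sqrt\delta$ and $s\ge\sqrt\delta$ separately, we see that $F(s)-F((s-\delta)_+)\le o(1)s_+^\gamma$ as $\delta\to0$. Hence $D(u_n)-D(v)\to0$ as $\delta\to0$, uniformly in $n$. Moreover $|v|_2+|F(v)|_1\le C_\delta$, since the set $\{u_n>\delta\}$ has measure at most $C_\delta$.

For large $L$, take $0\le\varphi\le1$ with $\varphi=1$ on $B_L$, $\varphi=0$ outside $B_{L+\sqrt L}$, and $|\nabla\varphi|\le L^{-1/2}$. Put $v_z=\varphi(\cdot-z)v$. Pairs of points at distance at least $\sqrt L$ contribute at most $C_\delta L^{-\mu/2}$ to $D(v)$. Every other pair lies in $B_L(z)$ for a set of centers $z$ of measure at least $|B_{L-\sqrt L}|$. Therefore
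\begin{equation}\label{avg}
D(v)\le C_\delta L^{-\mu/2}+\frac1{|B_{L-\sqrt L}|}\int D(v_z)\,dz.
\end{equation}
Since $\int\varphi\nabla\varphi=0$, we also have
$$\int A(v_z)\,dz\le|B_{L+\sqrt L}|\,\big(A(u_n)+C_\delta/L\big).$$

If $|z|\ge\rho$, with $\rho$ large in terms of $L$, then $x/|x|$ is close to $z/|z|$ on $B_{2L}(z)$. The identity $\beta(u_n)\cdot z=0$ then shows that this ball carries at most $(\frac12+\frac1L)A(u_n)$ of the Dirichlet integral of $u_n$. Hence
$$A(v_z)\le\tfrac12A(u_n)+C_\delta L^{-1/2}\quad\mbox{for }|z|\ge\rho.$$
For $|z|\le\rho$, Rellich's theorem gives $D(v_z)\to0$ uniformly as $n\to\infty$. Use \eqref{sharp} in \eqref{avg} for $|z|\ge\rho$. Then let $n\to\infty$, $L\to\infty$ and $\delta\to0$, in this order. We obtain $\bar A\le A_0^{1-\gamma}(\bar A/2)^{\gamma-1}\bar A$. Thus $\bar A\ge2A_0$, a contradiction.
\end{proof}

\begin{lem}\label{fam}
There are $b\in(c_\infty,2c_\infty)$ and a compact cylinder $Q\subset\R^{N+1}$ with the following property. For each $\omega_*>0$ there is a continuous $H:Q\to E$ such that
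\begin{itemize}
\item[(1)] $I(H)\le b$ on $Q$;
\item[(2)] at each point of $\partial Q$, either $I(H)<0$ or $\omega(H)\le\omega_*$;
\item[(3)] every continuous map $Q\to E$ that equals $H$ on $\partial Q$ meets $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U_s(x)=U(s^{-1/(N-2)}x)$ and $U_0=0$. Then $A(U_s)=sA_0$ and $\gamma D(U_s)=s^\gamma A_0$. The function $h(s)=I_0(U_s)$ has its strict maximum $c_\infty$ at $s=1$. Fix $T>1$ with $h(T)<-2c_\infty$, and let $Q=\overline B_T\times[-1,T]$. For $R,L>1$ and $(z,\tau)\in Q$, put $y_z=Re_1+2Rz/|z|$ and
$$H(z,\tau)=\begin{cases}\max\{U_\tau(\cdot-Re_1),\,U_{|z|}(\cdot-y_z)\}&\mbox{if }\tau\ge0,\\ U_{|z|}(\cdot-(1+L|\tau|)y_z)&\mbox{if }\tau\le0.\end{cases}$$
This map is continuous, also at $z=0$. Let $\nu=\min\{\mu,N-2\}$. For $|y|\ge R$ and $s\le T$, the assumption on $a$ gives
\begin{equation}\label{cost}
\int VU_s^2(\cdot-y)\le C\big(R^{-a}\log R+R^{4-N-a}\big)=o(R^{-\nu})\quad\mbox{as }R\to\infty.
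\end{equation}

For $\tau\ge0$, call the two bumps $u_1$ and $u_2$, and let $u_3=\min\{u_1,u_2\}$. Then
$$A(H)=A(u_1)+A(u_2)-A(u_3),\qquad F(H)=F(u_1)+F(u_2)-F(u_3).$$
Since $u_3\le C(R+|x|)^{2-N}$, Lemma \ref{decay} gives
$$\cd(F(u_i),F(u_3))\le CR^{N-\mu-q(N-2)}\le CR^{-N}\quad\mbox{for }i=1,2.$$
Together with \eqref{cost}, this yields
$$I(H)\le h(\tau)+h(|z|)-\tfrac12A(u_3)-\cd(F(u_1),F(u_2))+o(R^{-\nu}).$$
Suppose that $\tau,|z|\ge\frac12$. Then $u_3\ge cR^{2-N}$ on $B_R$, so $A(u_3)\ge cR^{2-N}$ by Sobolev's inequality. Also $\cd(F(u_1),F(u_2))\ge cR^{-\mu}$. Hence $I(H)\le2c_\infty-cR^{-\nu}$ for large $R$. For the remaining $\tau\ge0$ and $z$, we have $I(H)\le h(\frac12)+c_\infty+o(1)$. For $\tau\le0$, we have $I(H)\le h(|z|)+o(1)$.

Fix $R$ large. Then (1) holds with some $b$ independent of $L$, and $I(H)<0$ on the faces $|z|=T$ and $\tau=T$. On the face $\tau=-1$, $\omega(H)\to0$ uniformly as $L\to\infty$. This gives (2).

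For (3), define $\Theta(u)=(\beta(u),\gamma D(u)/A(u)-1)$ and $\Theta(0)=(0,-1)$. This map is continuous, and its zero set is $Z$. We compare $\Theta\circ H$ with $\Theta_0(z,\tau)=(z,|z|+\tau_+-1)$ on $\partial Q$. On the faces $|z|=T$ and $\tau=T$, both maps have positive last component. On the face $\tau=-1$, their last components are $|z|^{\gamma-1}-1$ and $|z|-1$. If moreover $|z|=1$, then $\beta(H)\to A_0y_z/|y_z|$ as $L\to\infty$, so $\beta(H)\cdot z>0$ for large $L$. The linear homotopy between the two maps thus has no zero on $\partial Q$. Since $\Theta_0$ has degree $\pm1$, (3) follows.
\end{proof}

From now on $b$ is given by Lemma \ref{fam}, and $\omega_1$ by Lemma \ref{Z}.

\begin{lem}\label{alt}
For each $0<\vr<\omega_1$ there are $\lambda\ge0$ and a nonnegative $u\in E\setminus\{0\}$ with $I(u)\le b$ and
\begin{equation}\label{lam}
-\Delta u+Vu+\lambda W\psi'(u)=K(u)f(u).
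\end{equation}
Moreover, either $\lambda=0$, or both $\omega(u)\le\vr$ and $\lambda\omega(u)\le\vr$.
\end{lem}

\begin{proof}
Let $\chi(s)=\vr\log(s/\vr)+\vr-s$ for $0<s\le\vr$, and $\chi(s)=0$ for $s\ge\vr$. Then $\chi$ is $C^1$, $\chi\le0$, $\chi(0^+)=-\infty$ and $0\le s\chi'(s)\le\vr$. Put $I_\vr=I+\chi(\omega)$, with $I_\vr(0)=-\infty$. Consider the closed set
$$\mathcal S=\{u\in E:\ I(u)\le b,\ I_\vr(u)\ge c_\infty/2\}.$$
On $\mathcal S$ the function $\omega$ is bounded away from zero. By Lemma \ref{Z} and \eqref{low}, $I_\vr=I\ge c_\infty$ on $Z\cap\{I\le b\}$. Take $H$ from Lemma \ref{fam}, with $\omega_*$ so small that $I_\vr(H)\le0$ on $\partial Q$.

We claim that
\begin{equation}\label{ps}
\inf\big\{\|I'(u)+s\chi'(\omega(u))\omega'(u)\|:\ u\in\mathcal S,\ 0\le s\le1\big\}=0.
\end{equation}
Suppose that the infimum is $2\delta>0$. For $u\in\mathcal S$, let $\xi$ be the point of least norm on the segment joining $\nabla I(u)$ to $\nabla I_\vr(u)$. In the direction $-\xi/\|\xi\|$, both $I$ and $I_\vr$ have derivative at most $-2\delta$. A partition of unity then gives a bounded, locally Lipschitz vector field $X$ on $E$ with these properties: $X=0$ on $\{I_\vr\le0\}$; $I'X\le0$ and $I_\vr'X\le0$ everywhere; and $I_\vr'X\le-\delta$ on $\mathcal S$. Its flow fixes $H(\partial Q)$. At time $b/\delta$ it carries $H(Q)$ into $\{I\le b,\ I_\vr\le c_\infty/2\}$, which is disjoint from $Z$. This contradicts Lemma \ref{fam}(3) and proves \eqref{ps}.

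So there are $u_k\in\mathcal S$ and $0\le\lambda_k\le\chi'(\omega(u_k))$ with $I'(u_k)+\lambda_k\omega'(u_k)\to0$. We have $\lambda_k\omega(u_k)\le\vr$ and
$$J(u_k)=I(u_k)+\tfrac{\lambda_k}\theta\,\omega'(u_k)u_k+o(\|u_k\|).$$
Thus $(\lambda_k)$ and $(u_k)$ are bounded. Along a subsequence, $\lambda_k\to\lambda$ and $u_k\rightharpoonup u$, and $u\ne0$ because $\omega(u)=\lim\omega(u_k)>0$. Now $K(u_k)\rightharpoonup K(u)$ in $L^{2N/\mu}$ and $f(u_k)\to f(u)$ in $L^t_{loc}$, so $u$ solves \eqref{lam}. Testing with $u_-$ gives $u\ge0$. By Fatou's lemma,
$$I(u)+\tfrac\lambda\theta\omega'(u)u=J(u)\le\liminf J(u_k)\le b+\tfrac\lambda\theta\omega'(u)u.$$
Finally, if $\lambda>0$, then $\omega(u_k)<\vr$ for large $k$.
\end{proof}

It remains to exclude the second alternative for small $\vr$.

\begin{lem}\label{force}
There is no sequence of nonnegative solutions $u_n\ne0$ of \eqref{lam}, with $\lambda=\lambda_n>0$, such that $I(u_n)\le b$, $\omega(u_n)\to0$ and $\lambda_n\omega(u_n)\to0$.
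\end{lem}

\begin{proof}
Suppose that such a sequence exists. We pass to subsequences freely.

\smallskip
\emph{Step 1: $u_n$ has exactly one bump.} Since $I'(u_n)u_n\to0$, we have $\limsup J(u_n)\le b$. So $(u_n)$ is bounded in $E$. By Lemma \ref{inf}, $u_n$ and $K(u_n)$ are uniformly bounded. Also
$$\|u_n\|^2\le\int K(u_n)f(u_n)u_n\le C|u_n|_\infty^{q-\gamma}\|u_n\|^{2\gamma}.$$
Hence there are points $y_n$ with $u_n(y_n)\ge c$.

Let $(x_n)$ be any sequence with $\inf u_n(x_n)>0$. Since $-\Delta u_n\le C$, inequality \eqref{mean} shows that $u_n(\cdot+x_n)\rightharpoonup v\ne0$. Then $\omega(u_n)\ge cW(x_n)$, so $|x_n|\to\infty$ and $\lambda_nW(x_n)\to0$. It follows that $I_0'(v)=0$, that $v>0$, and that the convergence is locally uniform. By \eqref{poh} with zero potential and \eqref{low}, $I_0(v)\ge c_\infty$.

Two such sequences at diverging distance from each other would give $\liminf J(u_n)\ge2c_\infty>b$, by Fatou's lemma. Hence there is $\rho_0$ such that $u_n\le\delta_0$ outside $B_{\rho_0}(y_n)$ for large $n$, and Lemma \ref{decay} applies to $u_n(\cdot+y_n)$. We now drop the index $n$ and write $R=|y|\to\infty$ and $e=y/R$. We have shown that
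\begin{equation}\label{up}
u\le C\jb{x-y}^{2-N},\qquad K(u)f(u)\le C\jb{x-y}^{-N-2},\qquad\lambda=o(R).
\end{equation}

\smallskip
\emph{Step 2: the tail of the bump.} Split $V=V_{in}+V_{out}$, where $V_{out}(x)=V_1(\max\{|x|,R/2\})$. Put
$$\varrho=K(u)f(u)-\lambda W\psi'(u)-V_{out}u,\qquad w=\Gamma\ast\varrho,$$
so that $u=w-\Gamma\ast(V_{in}u)$. Note that $W(x)\le C\jb{x-y}/R$ and $V_{out}(x)\le C(R+|x-y|)^{-a}$. By \eqref{up}, the last two terms of $\varrho$ are bounded by $o(1)\jb{x-y}^{-N-\eta}$, where $\eta=\min\{1,\frac{a-2}2\}$. Thus
$$|\varrho|\le C\jb{x-y}^{-N-\eta},\qquad\int\varrho\to\int K(v)f(v)>0,$$
where $v$ is the limit of $u(\cdot+y)$. Hence $|\nabla w|\le C\jb{x-y}^{1-N}$. Moreover, there is $\alpha>0$ such that, as $n$ and $|x-y|$ tend to infinity,
\begin{equation}\label{w}
w=\frac{\alpha+o(1)}{|x-y|^{N-2}},\qquad\nabla w=(N-2)\alpha\frac{y-x}{|x-y|^N}+o(|x-y|^{1-N}).
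\end{equation}
Next we use $|V_{in}|\le C\jb x^{-a}$ and the inequality
$$|x-z|^{2-N}|z-y|^{2-N}\le C|x-y|^{2-N}\big(|x-z|^{2-N}+|z-y|^{2-N}\big).$$
With \eqref{conv}, they give $|\Gamma\ast(V_{in}u)|\le C|x-y|^{2-N}(\jb x^{2-a}+R^{2-a})$. Therefore
\begin{equation}\label{u}
u=(\alpha+o(1))|x-y|^{2-N}\quad\mbox{as }n,\ |x|,\ |x-y|\to\infty.
\end{equation}
On any fixed ball we have $-\Delta u+Cu\ge0$, by \eqref{up}. The maximum principle, \eqref{u} and \eqref{w} now give
\begin{equation}\label{in}
cR^{3-2N}\le u\,\partial_ew\le CR^{3-2N}\quad\mbox{on }B_{R/2}.
\end{equation}

\smallskip
\emph{Step 3: the balance of forces.} By \eqref{up}, $\Delta u\in L^2$. Test \eqref{lam} with $\partial_eu$ and use \eqref{trans}. This gives
\begin{equation}\label{bal}
\int Vu\,\partial_eu+\lambda\int(-\partial_eW)\psi(u)=0.
\end{equation}
We have $-\partial_eW\ge cR^{-2}$ on $B_{R/2}(y)$, while the integral of $\psi(u)$ outside this ball is $O(R^{-N})$. So the second term of \eqref{bal} is positive for large $n$. We reach a contradiction by showing that the first term is nonnegative. We may assume that $V\not\equiv0$.

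Let $P=\int_{B_{R/2}}(V_{in})_+$. On $B_{R/2}$ we have $V_{in}=V-V_1(R/2)$, so $P\ge c$. On $B_{R/4}$, assumption $(V)$ gives $V_{in}\ge(2^a-1)V_1(R/2)-|V_2|$. Since $V_2\in L^1$, it follows that
\begin{equation}\label{P}
R^NV_1(R/2)\le CP.
\end{equation}
Also $(V_{in})_-\le\min\{|V_2|,V_1(R/2)\}$ on $B_{R/2}$, so the integral of $(V_{in})_-$ over this ball tends to zero. Outside $B_{R/2}$ we have $V_{in}=V_2$, and $a'>2N-3$ gives
$$\int_{|x|\ge R/2}|V_2|\,u\,|\nabla w|\le C\int_{|x|\ge R/2}|x|^{-a'}\jb{x-y}^{3-2N}=o(R^{3-2N}).$$
The kernel $\partial_e\Gamma$ is odd, so $\int V_{in}u\;\partial_e\Gamma\ast(V_{in}u)=0$. With \eqref{in}, we conclude that
\begin{equation}\label{Jin}
\int V_{in}u\,\partial_eu=\int V_{in}u\,\partial_ew\ge cPR^{3-2N}.
\end{equation}

For the outer part, write $V_{out}=\int_{R/2}^\infty1_{B_r}\,d(-V_1)(r)$, where $d(-V_1)$ is a nonnegative measure. Let $x^*=x-2(x\cdot e)e$. For $r\ge R/2$,
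$$2\int_{B_r}u\,\partial_eu=\int_{\partial B_r\cap\{x\cdot e>0\}}\big(u(x)^2-u(x^*)^2\big)\frac{x\cdot e}r.$$
Here $|x^*-y|\ge\max\{r,R,|x-y|\}$. By \eqref{u}, and by $v>0$ when $|x-y|$ is bounded, we have uniformly in $r$ and $x$
$$u(x)\ge(\alpha-o(1))|x^*-y|^{2-N},\qquad u(x^*)\le(\alpha+o(1))|x^*-y|^{2-N}.$$
So the surface integral is at least $-o(1)r^{3-N}$. By \eqref{P},
$$\int V_{out}u\,\partial_eu\ge-o(1)R^{3-N}V_1(R/2)\ge-o(1)PR^{3-2N}.$$
Adding \eqref{Jin}, we get $\int Vu\,\partial_eu>0$ for large $n$. This contradicts \eqref{bal}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.} Apply Lemma \ref{alt} with $\vr\to0$. By Lemma \ref{force}, $\lambda=0$ for some $\vr$. The corresponding $u$ is a nonnegative nonzero critical point of $I$. It is bounded by Lemma \ref{inf} and positive by the strong maximum principle. \qed

\section{Proof of Proposition \ref{C}}

(a) A positive solution would satisfy $-\Delta u\ge(|x|^{-\mu}\ast u^q)u^{q-1}$ outside a ball. By \cite[Theorem 1]{MS1}, this inequality has a positive solution only if $2q-1>\gamma$ and
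$$q-1>\tfrac{N-\mu}{N-2}\ \ \mbox{if }\mu<2,\qquad q\ge2\ \ \mbox{if }\mu=2,\qquad q-1>1-\tfrac{\mu-2}Nq\ \ \mbox{if }\mu>2.$$
These conditions say that $q>q_0$, or else that $q=q_0=2$, $\mu=2$ and $N\ge5$.

(b), (c) Let $f(s)=s^{k-1}$. Testing the equation with cut-offs of $u$ gives $\|u\|^2=kD(u)$. Combined with \eqref{poh}, this yields
$$\int(2V+x\cdot\nabla V)u^2=(N-2)(\gamma-k)D(u).$$
In case (b) the left side is positive and the right side is not. In case (c) the left side is zero and the right side is positive.

(d) Here $Vu\in L^2$ and $K(u)f(u)\in L^{2N/(N+2)}\cap L^\infty$, so $\Delta u\in L^2$. By \eqref{trans},
$$0=\int Vu\,\partial_1u=-\tfrac12\int u^2\,\partial_1V<0,$$
which is absurd. \qed

\end{document}
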